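# The Coase conjecture for corporate leverage with Lévy earnings: Poisson-date and fixed-date models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a firm that cannot commit to a debt policy, trades its bonds at discrete dates, and chooses when to go bankrupt. Its earnings follow an exponential Lévy process. The dates are either Poisson or equally spaced. We prove that, as trading becomes frequent, the equity value in every scale-invariant Markov equilibrium converges to that of a firm that never trades again. The continuous-time solution of DeMarzo and He is thus the only possible limit of the discrete games. The result covers every process with a Brownian component, whatever its jumps, and the spectrally positive case. We also prove the existence of equilibria, and show that the conclusion can fail when earnings are driven by downward jumps alone.

AMS 2020 Subject Classifications: 60G51, 60G40, 91G50, 91A15

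## 1. Introduction

In the models of Leland [11] and Leland and Toft [12], a firm weighs the tax benefits of debt against the costs of bankruptcy and then holds its debt level fixed. Shareholders, however, want to borrow more once debt is in place (Admati et al. [1]). The firm then resembles the durable-goods monopolist of Coase [4], who competes with his own future sales. For that monopolist, the loss of all rents under frequent trading was established by Stokey [17] and Gul, Sonnenschein and Wilson [8].

DeMarzo and He [6] formulated the corporate problem directly in continuous time. They constructed an equilibrium in which the firm issues debt continuously and gains nothing from doing so. They proved its uniqueness among Markov equilibria for lognormal earnings, and also treated jumps. Discrete-time and sovereign versions are discussed in [5, 7]. The conclusion is sensitive to the rules of the game: it changes under fixed issuance costs [2] and under non-Markov strategies [13].

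In this paper, we ask whether the equilibria of the games with *discrete* trading dates converge to this solution. This is the Coase conjecture in its original sense, and to our knowledge it has not been proved for this model, even for Brownian earnings. It does not follow from continuous-time uniqueness. If dates are $h$ apart, a trade can earn a gain of order $h$, and there are $1/h$ trades per unit of time. One must therefore exclude equilibria in which large trades persist along nearly flat parts of the bond price.

Our approach comes from Mata López, Pérez and Yamazaki [14], who followed Palmowski et al. [15] in placing the firm's decisions at Poisson epochs. They exploited the fact that, without negative jumps, the bankruptcy level is reached continuously and the valuation equations are solved by a nonnegative *scale function*. In their work the debt level is fixed. We use the epochs for trading, and apply the scale function at the endpoint of a hypothetical flat part of the price, after splitting off the negative jumps. Positivity of the scale function then contradicts convexity of the equity value.

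Three ingredients are due to [6]: that convexity, the link between the bond price and the marginal cost of debt, and the plan of ruling out affine pieces of the value. Poisson access to creditors also appears, in a different model, in [9].

Section 2 sets up the two games. Section 3 solves the problem satisfied by their limits. Sections 4 and 5 prove convergence for Poisson and fixed dates, and Section 6 proves existence. Section 7 gives an explicit example and a counterexample, and Section 8 concludes. The proof of an optimal stopping lemma is deferred to the Appendix.

## 2. Preliminaries

Let $X$ be a Lévy process with $X_0=0$, Gaussian coefficient $\sigma\ge0$ and $\mathbb E[e^{X_1}]=e^{\mu}<\infty$. Earnings are $Y_t=Y_0e^{X_t}$. The interest rate is $r>\max(\mu,0)$ and the tax rate is $\kappa\in(0,1)$. Debt pays coupons at rate $\rho>0$ and is retired at rate $m\ge0$. As in the baseline model of [6], all debt has equal seniority and nothing is recovered at bankruptcy. Put

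$$a:=1-\kappa,\quad \theta:=\kappa\rho,\quad k:=(1-\kappa)\rho+m,\quad q:=r+m,\quad \delta:=r-\mu,\quad L:=\frac{k+\theta}{q}.$$

A unit of debt pays its holder at rate $k+\theta$ and costs shareholders $k$. The difference $\theta$ is the tax shield.

The following is assumed everywhere except in Section 7.2.

**Assumption 1.** Either $\sigma>0$, or the negative jumps of $X$ are summable on bounded time intervals and $X_t+mt$, with these jumps removed, is not nondecreasing.

### 2.1. Formulation of the games

The state is the leverage $f$, the face value of debt divided by earnings. Between trades it evolves as
$$f_t=fe^{Z_t},\qquad Z_t:=-X_t-mt.$$
Let $\tilde{\mathbb P}$ have density $e^{X_t-\mu t}$ on $\mathcal F_t$. For bounded $\mathcal F_t$-measurable $A$,
$$\tilde{\mathbb E}[e^{-\delta t}e^{Z_t}A]=\mathbb E[e^{-qt}A].\tag{2.1}$$

Let $v(f)$ be the equity value per unit of earnings and $p(f)$ the bond price, both just after a trade. Just before a trade, equity is worth
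$$U(f):=\sup_{f'\ge0}\{v(f')+(f'-f)p(f')\}.\tag{2.2}$$
An *optimal trading rule* is a probability kernel $\Gamma(f,df')$ carried by the maximizers in (2.2). We write $\bar p(f):=\int p(f')\,\Gamma(f,df')$.

**Definition 1 (Poisson dates).** Trading dates arrive at rate $\lambda>0$, independently of $X$, and bankruptcy may be declared at any time. An *equilibrium* consists of bounded Borel functions $v,p\ge0$, an optimal trading rule, and stopping times $\tau_f$ such that
$$v(f)=\sup_\tau\tilde{\mathbb E}\int_0^\tau e^{-(\delta+\lambda)t}\big(a-kf_t+\lambda U(f_t)\big)dt,\tag{2.3}$$
the supremum is attained at $\tau_f$, and
$$p(f)=\mathbb E\int_0^{\tau_f}e^{-(q+\lambda)t}\big(k+\theta+\lambda\bar p(f_t)\big)dt.\tag{2.4}$$

These are the equations for equity and debt up to the next date, with the exponential waiting time integrated out.

**Definition 2 (Fixed dates).** At dates $h>0$ apart, the firm either goes bankrupt, or settles the period's cash flows and then trades. Put $u(f):=h(a-kf)+U(f)$. An *equilibrium* consists of bounded Borel functions $v,p\ge0$, an optimal trading rule, and a repayment probability $\alpha(f)$, equal to $1$ where $u>0$ and to $0$ where $u<0$, such that
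$$v(f)=e^{-\delta h}\tilde{\mathbb E}[u^+(f_h)],\qquad p(f)=e^{-qh}\mathbb E\big[\alpha(f_h)\big(h(k+\theta)+\bar p(f_h)\big)\big].\tag{2.5}$$

Both definitions allow mixed trading rules. Boundedness excludes bubbles.

Let $\mathcal U$ be the class of nonnegative, convex, nonincreasing, $L$-Lipschitz functions on $[0,\infty)$. Taking suprema in (2.4) or (2.5) gives $p\le L$. Hence, in either game,
$$U\in\mathcal U\quad\text{and}\quad-\bar p(f)\in\partial U(f),\tag{2.6}$$
where $\partial$ denotes the subdifferential.

### 2.2. The bankruptcy problem

Let $\mathcal L$ be the generator of $(f_t)$ under $\tilde{\mathbb P}$, and let $\nu$ be the Lévy measure of $Z$ under $\tilde{\mathbb P}$. We apply $\mathcal L$ in the sense of distributions in the variable $\log f$. It commutes with dilations, and by (2.1) it maps affine functions of $f$ to affine functions. Write $T_b:=\inf\{t\ge0:f_t\ge b\}$.

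**Lemma 1.** Let $\lambda\ge0$ and $U\in\mathcal U$, and define $v$ by (2.3).

(i) We have $v\in\mathcal U$ and $\{v>0\}=[0,b)$ for some $b\in[a/k,\infty)$. The time $T_b$ is the smallest optimal stopping time.

(ii) If $\tau$ is optimal at $f$ and $-\bar p$ is a selection of $\partial U$, then $-s(f)\in\partial v(f)$, where
$$s(f):=\mathbb E\int_0^{\tau}e^{-(q+\lambda)t}\big(k+\lambda\bar p(f_t)\big)dt .$$

(iii) The distribution $(\delta+\lambda-\mathcal L)v-a+kf-\lambda U$ is a nonnegative measure. It vanishes on $(0,b)$ and is a strictly positive function on $(b,\infty)$.

(iv) With $\tau=T_b$ and $\bar p=-U'(\cdot+)$, the function $s$ is continuous on $[0,\infty)$. Also, $\mathbb E[e^{-(q+\lambda)T_b}]$ is a continuous function of $f/b$.

For $\lambda=0$ we obtain the *no-trade value* $v^*$ and its bankruptcy level $b^*$. The function $v^*$ is $C^1$, and $v^*(0)=a/\delta$ is the unlevered value. Replacing $a$ by $a'>0$ changes the level to $b^*a'/a$.

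### 2.3. The gain from one trade

**Lemma 2.** Let $v$ be convex, $-s(f)\in\partial v(f)$, and $0\le d\le\theta h$. Suppose that (2.2), with $p=s+d$, is attained for every $f$. Put $G:=(U-v)/h$. Then $G\ge0$ and $G(f)+\theta f$ is nondecreasing. If $G(f)>0$ and $f'$ is a maximizer, then
$$hG(f)\le(f'-f)d(f'),\qquad f'\ge f+G(f)/\theta,$$
and on $[f,f']$ the function $v$ is within $(f'-f)d(f')$ of an affine function.

*Proof.* Choosing $f'=f$ gives $G\ge0$. For any $f'$, set $B(y):=v(y)-v(f')-s(f')(f'-y)$. This function is nonnegative and is nonincreasing on $[0,f']$. Moreover,
$$v(f')+(f'-y)p(f')-v(y)=(f'-y)d(f')-B(y).\tag{2.7}$$

Let $G(f)>0$ and let $f'$ be a maximizer. Taking $y=f$ gives both displayed inequalities and $B(f)\le(f'-f)d(f')$. The latter bounds $B$ on all of $[f,f']$.

For $y\in[f,f']$, (2.7) gives $G(y)\ge G(f)-\theta(y-f)$. For $y>f'$, the same inequality holds because its right-hand side is negative. It is trivial if $G(f)=0$. ∎

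## 3. The limiting problem

### 3.1. Scale functions

We use the following facts from [10, Sections 2 and 3]. Consider a Lévy process that has no positive jumps and is not nonincreasing, with generator $\mathcal A$ and Laplace exponent $\psi$. For $\beta>0$, its scale function $W$ vanishes on $(-\infty,0)$, is positive on $(0,\infty)$, and has Laplace transform $1/(\psi-\beta)$. If $\sigma>0$, then $W(x)\sim2x/\sigma^2$ as $x\downarrow0$.

The operator $\mathcal A-\beta$ is convolution with a distribution on $[0,\infty)$ whose Laplace transform is $\psi-\beta$. Convolution of distributions on a half-line is associative. Therefore
$$w=W*(\mathcal A-\beta)w\tag{3.1}$$
for every continuous $w$ vanishing on $(-\infty,0]$.

### 3.2. Affine pieces of the equity value

For $v\in\mathcal U$ and $a'\ge0$, set
$$\Lambda:=(\delta-\mathcal L)v-a'+kf .$$
This is the flow of trading gains needed to sustain the value $v$. The next result is the main step of the paper.

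**Proposition 1.** Suppose that $\Lambda$ is a nonnegative measure and that $v$ is affine on $[f_0,c]$, where $0<f_0<c$. Then $\Lambda$ is a concave function on $(f_0,c)$. If $\Lambda(f)\le\theta(c-f)$ on that interval, then $\Lambda$ vanishes there.

*Proof.* (i) *Decomposition.* Write $v=\ell+w_1+w_2$, where $\ell$ is affine and $w_1,w_2$ are nonnegative convex functions supported in $[0,f_0]$ and $[c,\infty)$, respectively. On $(f_0,\infty)$ we have
$$\Lambda=H+(\delta-\mathcal L)w_2,\qquad H(f):=(\delta-\mathcal L)\ell(f)-a'+kf-\int w_1(fe^z)\,\nu(dz).$$
The function $H$ is finite and concave there. On $(f_0,c)$,
$$\Lambda=H-J,\qquad J(f):=\int_{(0,\infty)}w_2(fe^z)\,\nu(dz).$$
Since $J$ is convex, $\Lambda$ is concave.

Now suppose that $\Lambda\le\theta(c-f)$ on $(f_0,c)$ but $\Lambda\not\equiv0$ there. Then $\Lambda(c-)=0$ and $\Lambda'(c-)=-\gamma$ for some $\gamma\in(0,\theta]$. In particular, $J(c-)=H(c)$, and by monotone convergence
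$$\int_{(0,\infty)}e^zw_2'(ce^z-)\,\nu(dz)=J'(c-)=H'(c-)+\gamma<\infty .$$
Choose $\varepsilon\in(0,1)$ so that $(0,\varepsilon]$ contributes at most $\gamma/2$ to this integral.

Let $\chi=0$ if $\int_{(0,1)}z\,\nu(dz)<\infty$, and let $\chi=1$ otherwise. By Assumption 1, $\chi=1$ implies $\sigma>0$. Define
$$J_1(f):=\int_{(0,\varepsilon]}\big[w_2(fe^z)-w_2(f)-\chi(e^z-1)fw_2'(f)\big]\nu(dz),\qquad J_2(f):=\int_{(\varepsilon,\infty)}w_2(fe^z)\,\nu(dz).$$
In the variable $\log f$, the remaining part of $\mathcal L$ is $\mathcal A-\nu(\varepsilon,\infty)$, where $\mathcal A$ is as in Section 3.1. This again uses Assumption 1, which concerns paths and so also holds under $\tilde{\mathbb P}$. With $\beta:=\delta+\nu(\varepsilon,\infty)$, we obtain
$$(\mathcal A-\beta)w_2=H-J_2-J_1-\Lambda\quad\text{on }(f_0,\infty).\tag{3.2}$$
The left-hand side vanishes on $(0,c)$, because $\mathcal A$ has no positive jumps.

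(ii) *Bounds to the right of $c$.* The concave function $H-J_2$ equals $J_1(c-)$ at $c$, and its left derivative there is at most $-\gamma/2$. Hence
$$H(f)-J_2(f)\le J_1(c-)-\tfrac\gamma2(f-c),\qquad f\ge c.\tag{3.3}$$

If $\chi=0$, then $J_1$ is nondecreasing, since $w_2$ is convex and nondecreasing. In this case put $I:=0$.

If $\chi=1$, write $w_2(f)=\int(f-y)^+M(dy)$, where $M$ is a finite measure on $[c,\infty)$. Then, for almost every $f$,
$$J_1(f)=\int_{(f,\infty)}K(f,y)\,M(dy),\qquad K(f,y):=\int_{(0,\varepsilon]}(fe^z-y)^+\nu(dz).$$
The kernel $K$ increases in $f$, and $J_1(c-)=\int K(c,y)M(dy)<\infty$. In this case put $I(f):=\int_{[c,f]}K(c,y)M(dy)$.

In both cases, $J_1\ge J_1(c-)-I$ on $(c,\infty)$. Together with (3.2), (3.3) and $\Lambda\ge0$, this gives
$$(\mathcal A-\beta)w_2\le\big(I-\tfrac\gamma2(f-c)\big)\mathbf 1_{[c,\infty)}.$$
From now on, regard $w_2$ and $I$ as functions of $x=\log(f/c)$. By (3.1) and $e^y-1\ge y$,
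$$0\le w_2(x)\le\int_0^xW(x-y)\Big(I(y)-\frac{\gamma c}{2}y\Big)dy,\qquad x>0.\tag{3.4}$$
If $\chi=0$, the right-hand side is negative, which is a contradiction.

(iii) *The case $\chi=1$.* Put $n(x):=M([c,ce^x])$ and $\bar K(y):=K(c,ce^y)$. We have $w_2(2x)\ge cx\,n(x)$. Also, (3.4) and $W(x)=O(x)$ give $w_2(2x)=O(x^2I(2x))$. Thus, for some constant $C$ and all small $x$,
$$n(y)\le CI(2x)\,y,\qquad 0<y\le x.$$
The function $\bar K$ is nonincreasing. It is integrable because $\int_{(0,1)}z^2\nu(dz)<\infty$. Integration by parts therefore gives, for small $x$,
$$I(x)=\int_{[0,x]}\bar K\,dn\le CI(2x)\int_0^x\bar K(y)\,dy\le\tfrac14I(2x).$$
Iterating, $I(x)=O(x^2)$. The right-hand side of (3.4) is then negative for small $x$, again a contradiction. ∎

### 3.3. Identification of the limit

The rescaled limits of both games will satisfy the following conditions.

- **(L1)** $v\in\mathcal U$, $v=0$ on $[1,\infty)$, and $a'\ge0$.
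- **(L2)** $0\le G(f)\le\theta(1-f)^+$, the function $G(f)+\theta f$ is nondecreasing, and $v$ is affine on $[f,f+G(f)/\theta]$ for every $f$.
- **(L3)** $\Lambda$ is a nonnegative measure that agrees with $G$ on $(0,1)$.

**Proposition 2.** Under (L1)–(L3), we have $G=0$, $a'=a/b^*$ and $v(f)=v^*(b^*f)/b^*$.

*Proof.* (i) Suppose that $G(f_0)>0$ for some $f_0\in(0,1)$. Let $c\le1$ be maximal such that $v$ is affine on $[f_0,c]$. By (L2), $c>f_0$.

For $f\in(f_0,c)$, the interval $[f,f+G(f)/\theta]$ lies in $[0,1]$, and $v$ is affine on it. Maximality of $c$ gives $G(f)\le\theta(c-f)$. By Proposition 1, $G=0$ almost everywhere on $(f_0,c)$. This contradicts $G(f)\ge G(f_0)-\theta(f-f_0)$. Thus $G=0$ on $(0,\infty)$, and then also at $0$ by (L2).

(ii) Mollify $v$ in $\log f$ over a distance $\varepsilon$. The result $v_\varepsilon$ is smooth, has bounded derivatives in $\log f$, and satisfies
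$$(\delta-\mathcal L)v_\varepsilon=a'-kc_\varepsilon f+\Lambda_\varepsilon .$$
Here $c_\varepsilon\to1$ and $\Lambda_\varepsilon\ge0$, with $\Lambda_\varepsilon=0$ on $(0,e^{-\varepsilon})$. Dynkin's formula gives
$$v_\varepsilon(f)\ge\tilde{\mathbb E}\int_0^\tau e^{-\delta t}(a'-kc_\varepsilon f_t)\,dt$$
for every $\tau$. For $\tau=T_{e^{-\varepsilon}}$, equality holds up to $O(\varepsilon)$, since $v_\varepsilon=O(\varepsilon)$ on $[e^{-\varepsilon},\infty)$. Letting $\varepsilon\downarrow0$ shows that $v$ is the no-trade value with $a'$ in place of $a$.

(iii) If $a'=0$, then $v=0$ and $\Lambda=kf$, contradicting $\Lambda=0$ on $(0,1)$. So $a'>0$, and the bankruptcy level $b^*a'/a$ is at most $1$ by (L1). By Lemma 1(iii), it cannot be smaller than $1$. Hence $a'=a/b^*$, and the formula for $v$ follows by scaling. ∎

## 4. Equilibria under Poisson dates

Put $h:=1/\lambda$ and $G:=(U-v)/h$. We call $(U,s,d)$ a *reduced solution* if the following hold:

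- $U\in\mathcal U$, and $v,b$ are given by Lemma 1.
- $-s(f)\in\partial v(f)$, $0\le d\le\theta h\mathbf 1_{[0,b]}$, and $s+d\le L$.
- Equation (2.2) holds with $p=s+d$, and the supremum is attained.

**Lemma 3.** Every equilibrium is a reduced solution, with
$$d(f)=\theta\,\mathbb E\int_0^{\tau_f}e^{-(q+\lambda)t}dt.$$

*Proof.* Use (2.6), and define $s$ by Lemma 1(ii) with $\tau=\tau_f$. Equation (2.4) then reads $p=s+d$, and clearly $d\le\theta h$. If $f>b$, then $s(f)=0$. This forces $\tau_f=0$ almost surely, so $d(f)=0$. ∎

**Proposition 3.** Along any sequence of reduced solutions with $h\to0$, we have $b\to b^*$, $v\to v^*$ uniformly, and $G\to0$ uniformly.

*Proof.* Since $b$ is not known to be bounded, we rescale:
$$\hat v(f):=v(bf)/b,\qquad \hat G(f):=G(bf)/b,\qquad \hat a:=a/b\le k .$$
Then $\hat v\in\mathcal U$, and $\hat v$ vanishes on $[1,\infty)$. By Lemma 2:

- $0\le\hat G(f)\le\theta(1-f)^+$, and $\hat G(f)+\theta f$ is nondecreasing;
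- $\hat v$ is within $\theta h$ of an affine function on $[f,f+\hat G(f)/\theta]$.

By the Arzelà–Ascoli and Helly theorems, every subsequence has a further subsequence along which $\hat a$ converges, $\hat v$ converges uniformly, and $\hat G$ converges pointwise. The limits satisfy (L1) and (L2).

By Lemma 1(iii), $(\delta-\mathcal L)\hat v-\hat a+kf-\hat G$ is nonnegative and vanishes on $(0,1)$. These properties pass to the distributional limit, which gives (L3).

Proposition 2 identifies the limits, so the whole sequence converges and $b\to b^*$. Finally, $\hat G(f)\le\hat G(y)+\theta(y-f)$ for $y>f$. Taking $y$ in a finite grid makes the convergence of $\hat G$ uniform. ∎

We can now state the main result.

**Theorem 1 (Poisson dates).** For any choice of equilibria, the following hold as $h=1/\lambda\to0$.

(i) $b\to b^*$, and $v\to v^*$ uniformly on $[0,\infty)$.

(ii) $p\to-(v^*)'$ uniformly on $[\varepsilon,\infty)$, for each $\varepsilon>0$.

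(iii) For $0\le f_1<f_2\le b^*$,
$$\int_{f_1}^{f_2}\frac{p(f)-\bar p(f)}{h}\,df\longrightarrow\theta(f_2-f_1).$$

*Proof.* Part (i) follows from Lemma 3 and Proposition 3.

For (ii), note that $0\le p-s\le\theta h$. Subgradients of convex functions converging to a $C^1$ function converge locally uniformly on $(0,\infty)$. Monotonicity of $s$ extends this to $[\varepsilon,\infty)$.

For (iii), almost everywhere we have $s=-v'$ and $\bar p=-U'$. Hence $(p-\bar p)/h=d/h+G'$. The integral of $G'$ tends to zero by Proposition 3. Since $\tau_f\ge T_b$ and $b\to b^*$, we have $d(f)/h\to\theta$ boundedly for $f<b^*$. ∎

Part (i) says that an unlevered firm gains nothing, in the limit, from access to tax-advantaged debt. Part (iii) explains why: issuance depresses the bond price at exactly the rate of the tax shield. This is the issuance condition of [6].

## 5. Equilibria under fixed dates

For $U\in\mathcal U$, the function $u$ is strictly decreasing and has a unique zero $b\ge a/k$. Let $v$ be given by (2.5), and again put $G:=(U-v)/h$. Reduced solutions are defined as in Section 4, with the bound on $d$ replaced by
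$$0\le d(f)\le\theta h\,\mathbb P(fe^{Z_h}\le b).\tag{5.1}$$

**Lemma 4.** Every equilibrium is a reduced solution, with $d(f)=\theta he^{-qh}\mathbb E[\alpha(f_h)]$.

*Proof.* By (2.6), $u^+$ is convex and has the subgradient $-\alpha(hk+\bar p)$. By (2.1), $v$ is convex and has the subgradient $-s$, where
$$s(f):=e^{-qh}\mathbb E\big[\alpha(f_h)(hk+\bar p(f_h))\big].$$
Then (2.5) gives $p=s+d$. ∎

**Proposition 4.** The conclusions of Proposition 3 hold for these reduced solutions.

*Proof.* Rescale as before. We verify (L1)–(L3) for any subsequential limit.

We have $\hat v\in\mathcal U$. Since $u^+(f)\le(L+kh)(b-f)^+$,
$$\hat v(1)\le(L+kh)\,\tilde{\mathbb E}[(1-e^{Z_h})^+]\to0 .$$
This gives compactness and (L1).

Put $\epsilon_h:=\mathbb E|e^{-Z_h}-1|$. It tends to zero because $\mathbb E[e^{X_1}]<\infty$. For $f'>f$, (5.1) gives
$$(f'-f)d(f')\le\theta h\,\mathbb E[(be^{-Z_h}-f)^+]\le\theta h\big((b-f)^++b\epsilon_h\big).\tag{5.2}$$
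Together with Lemma 2, this yields (L2).

Let $P_t$ be the semigroup generated by $\mathcal L$. Equation (2.5) can be written as
$$\frac{v-e^{-\delta h}P_hv}{h}=e^{-\delta h}P_h\Big(a-kf+G+\frac{u^-}{h}\Big),\qquad 0\le\frac{u^-(f)}{h}\le kf\mathbf 1_{\{f>b\}} .$$
Rescale this identity and test it against smooth, compactly supported functions of $\log f$. The left-hand side converges to $\delta-\mathcal L$ applied to the limit of $\hat v$. The term containing $u^-$ is nonnegative. It tends to zero on $(0,1)$, because $\tilde{\mathbb E}[f_h;\,f_h>1]\to0$ boundedly for $f<1$. This proves (L3).

The proof now ends as in Proposition 3. ∎

**Theorem 2 (Fixed dates).** Statements (i)–(iii) of Theorem 1 hold for any choice of fixed-date equilibria as $h\to0$.

*Proof.* Use Lemma 4 and Proposition 4 in the proof of Theorem 1. For (iii), note that $\mathbb E[\alpha(f_h)]\to1$ when $f<b^*$. ∎

## 6. Existence of equilibria

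The convergence results supply the a priori bound needed for a fixed-point argument.

**Theorem 3.** The Poisson-date game has an equilibrium for all sufficiently small $h=1/\lambda$. The same holds for the fixed-date game if $X_t$ has no atoms for $t>0$, in particular if $\sigma>0$.

*Proof.* (i) *A truncated map.* Fix $h$. Let $\mathcal K:=\{U\in\mathcal U:U(0)\le C\}$, with $C$ to be chosen. This set is convex, and it is compact for locally uniform convergence.

Given $U\in\mathcal K$, define $v,b,s$ as in the relevant game, using $\bar p=-U'(\cdot+)$ and either $\tau=T_b$ or $\alpha=\mathbf 1_{[0,b]}$. With $\bar b:=b\wedge2b^*$, put
$$d(f):=\theta\,\mathbb E\int_0^{T_{\bar b}}e^{-(q+\lambda)t}dt\qquad\text{or}\qquad d(f):=\theta he^{-qh}\mathbb P(f_h\le\bar b),$$
respectively. Then $s+d\le L$. Both $s$ and $d$ are continuous, by Lemma 1(iv) or by the absence of atoms. Let $\mathcal TU$ be the right-hand side of (2.2) with $p=s+d$.

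We have $\mathcal TU\in\mathcal U$. By (2.7) and (5.2), with $\bar b$ in place of $b$, we have $\mathcal TU\le v+C_1$, where $C_1$ does not depend on $C$. Also, $v(0)$ is at most $(a+\lambda C)/(\delta+\lambda)$ or $e^{-\delta h}(ha+C)$, respectively. Hence $\mathcal T\mathcal K\subset\mathcal K$ for large $C$.

On $\mathcal K$, the level $b$ is bounded by its value $R$ for $U\equiv C$. It follows that $v(f')+f'p(f')\to0$ as $f'\to\infty$, uniformly on $\mathcal K$. For Poisson dates this expression vanishes beyond $R$. For fixed dates it is bounded by a constant times
$$\tilde{\mathbb P}(f'e^{Z_h}\le R)+f'\,\mathbb P(f'e^{Z_h}\le R),$$
which tends to zero since $\mathbb E[e^{-Z_h}]<\infty$. So the supremum defining $\mathcal TU$ is attained; if it is zero, $f'=f$ attains it.

(ii) *Continuity.* Let $U_n\to U$. Only the values on $[0,R]$ enter the bankruptcy problem, so $v_n\to v$ uniformly.

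We claim that $b_n\to b$. For fixed dates this follows from the strict monotonicity of $u$. For Poisson dates, clearly $\liminf b_n\ge b$. If a limit point $b'$ exceeded $b$, the measure in Lemma 1(iii) would vanish on $(b,b')$, which is impossible.

Thus $d_n\to d$. Since $v$ is $C^1$, also $s_n\to s$, locally uniformly on $(0,\infty)$. By (2.7), the supremum may be restricted to $f'\ge f$. Therefore $\mathcal TU_n(f)\to\mathcal TU(f)$ for $f>0$. The common Lipschitz bound makes this convergence locally uniform on $[0,\infty)$.

(iii) *Removing the truncation.* By the Schauder–Tychonoff theorem, $\mathcal T$ has a fixed point. This is a reduced solution. By Propositions 3 and 4, every reduced solution has $b<2b^*$ once $h$ is small enough. Hence $\bar b=b$.

Choose a Borel selection of maximizers in (2.2), taking at $f=0$ one with the least price. The price at the selected point equals $-U'(f+)$ wherever $U$ is differentiable. By Danskin's theorem, it does so at $f=0$ too. The remaining countable set does not affect (2.4) or (2.5), since the potential measure of $Z$ (respectively, the law of $Z_h$) has no atoms. Hence $p=s+d$ satisfies the pricing equation, and we have an equilibrium. ∎

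## 7. Examples

### 7.1. Positive jumps

Suppose that $X$ is spectrally positive and $X_t+mt$ is not nondecreasing. Let $\Phi>0$ solve $\mathbb E[e^{\Phi Z_1}]=e^q$. Then $\mathbb E[e^{-qT_b}]=(f/b)^\Phi$ for $f\le b$. Lemma 1(ii) and $v^*(0)=a/\delta$ give
$$b^*=\frac{aq(1+\Phi)}{\delta k\Phi},\qquad v^*(f)=\frac a\delta-\frac{kf}{q}+\frac{kb^*}{q(1+\Phi)}\Big(\frac f{b^*}\Big)^{1+\Phi},\quad f\le b^* .$$
In both games, every equilibrium bond price converges to $(k/q)\big(1-(f/b^*)^\Phi\big)$ on $(0,b^*]$. The limit contains $k$ rather than the promised flow $k+\theta$, because anticipated dilution absorbs the tax shield.

### 7.2. Failure under purely negative jumps

Let $Z$ be a compound Poisson process with positive jumps and, under $\mathbb P$, Lévy density $g$. Thus earnings decline at rate $m$ and suffer occasional losses, and Assumption 1 fails. Put
$$n_0:=\int_0^\infty g(z)\,dz>0,\qquad n_1:=\int_0^\infty e^{-z}g(z)\,dz,\qquad \hat p:=\frac{k+\theta}{q+n_0},\qquad b:=\frac ak .$$
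Here $\delta=q+n_0-n_1$ and $\nu(dz)=e^{-z}g(z)\,dz$.

**Proposition 5.** Suppose that $\sup g<\theta/\hat p$. For every $\lambda$, there is a Poisson-date equilibrium in which a firm with $f\le b$ raises its leverage to $b$ at each date. In these equilibria,
$$\lim_{\lambda\to\infty}v(0)=\hat pb>v^*(0).$$

*Proof.* Put $U(f):=\hat p(b-f)^+$, $\bar p:=\hat p\mathbf 1_{[0,b]}$ and $\tau_f:=\inf\{t:f_t>b\}$. Let the firm not trade when $f>b$. Define $v$ and $p$ by (2.3) and (2.4).

The flow in (2.3) is nonnegative on $[0,b]$ and negative beyond it. Since $f_t$ is nondecreasing, $\tau_f$ is optimal. Also $p(b)=\hat p$, $p\ge\hat p$ on $[0,b]$, and $v=p=0$ beyond $b$. It remains to verify (2.2).

For $f\le b$, (2.1) gives
$$v(f)+fp(f)=\tilde{\mathbb E}\int_0^{\tau_f}e^{-(\delta+\lambda)t}\big(a+\theta f_t+\lambda\hat pb\big)dt .$$
Writing $\bar\nu(x):=\nu(x,\infty)$, Dynkin's formula for $\mathbf 1_{[0,b]}$ gives
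$$\hat pb=\tilde{\mathbb E}\int_0^{\tau_f}e^{-(\delta+\lambda)t}\big(\delta+\lambda+\bar\nu(\log(b/f_t))\big)\hat pb\,dt .$$
The two integrands agree when $f_t=b$. At a point $y\le b$, the second exceeds the first by
$$\theta(b-y)-\hat pb\int_0^{\log(b/y)}e^{-z}g(z)\,dz\ \ge\ 0 .$$
So $v(f')+f'p(f')\le\hat pb$ for $f'\le b$. Consequently,
$$v(f')+(f'-f)p(f')\le\hat p(b-f),$$
with equality at $f'=b$. Any choice $f'>b$ yields zero. This proves (2.2).

Finally, $v(0)=(a+\lambda\hat pb)/(\delta+\lambda)\to\hat pb$. The inequality $\hat pb>a/\delta$ is equivalent to $\theta>n_1\hat p$, and this holds because $n_1\le\sup g$. ∎

Take the values used in [14], namely $r=7.5\%$, $m=0.2$, $\kappa=35\%$ and $\rho=8.162\%$, together with $g(z)=0.025e^{-z/2}$. The condition holds, since $\theta/\hat p\approx0.033$. The limiting value exceeds the unlevered value by about $5.6\%$. By Theorem 1, adding any Brownian component, however small, removes this gain in the limit.

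## 8. Concluding Remarks

We have shown that frequent trading eliminates the gains from issuing debt in every scale-invariant Markov equilibrium, for both Poisson and fixed dates. The bankruptcy level, the bond price and the price impact of issuance converge as well. Proposition 5 shows that a condition on the small-scale motion of earnings cannot be dispensed with.

Several questions remain. Our compactness argument gives no rate of convergence. We do not claim that Assumption 1 is necessary; in particular, we leave open the case of pure-jump processes whose negative jumps have unbounded variation. Positive recovery at bankruptcy would change the identity $p=s+d$ and requires a separate analysis.

## Appendix. Proof of Lemma 1

(i) By (2.1), the payoff of each fixed $\tau$ is convex, nonincreasing and $L$-Lipschitz in $f$. Hence $v\in\mathcal U$. Stopping on exit from $[0,a/k)$ shows that $v>0$ on that interval.

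By the general theory of optimal stopping [16, Section 2],
$$N_t:=e^{-(\delta+\lambda)t}v(f_t)+\int_0^te^{-(\delta+\lambda)y}\big(a-kf_y+\lambda U(f_y)\big)dy$$
is a $\tilde{\mathbb P}$-supermartingale. It is a martingale up to the entry time into $\{v=0\}$, and this entry time is the smallest optimal time. If $\{v=0\}$ were empty, then $\tau=\infty$ would be optimal. That would give $v(f)\le\text{const}-kf/(q+\lambda)$, which is impossible for large $f$.

(ii) For every $f'\ge0$,
$$U(f'e^{Z_t})\ge U(f_t)-\bar p(f_t)(f'-f)e^{Z_t}.$$
Using the same $\tau$ at $f'$ and applying (2.1), we get $v(f')\ge v(f)-s(f)(f'-f)$.

(iii) The nonnegative functions $(v(f)-\tilde{\mathbb E}[N_t])/t$ converge to the stated distribution as $t\downarrow0$. Hence it is a nonnegative measure. Moreover,
$$v(f)-\tilde{\mathbb E}[N_t]=\tilde{\mathbb E}[N_{t\wedge T_b}-N_t]\le k\int_0^t\tilde{\mathbb E}[f_y;\,T_b\le y]\,dy .$$
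The last expression is $O(t)$ locally uniformly, and is $o(t)$ for $f<b$. So the measure vanishes on $(0,b)$.

On $(b,\infty)$, the measure is the function
$$kf-a-\lambda U(f)-\int v(fe^z)\,\nu(dz).$$
This function is concave, nonnegative and unbounded, so it cannot vanish at an interior point.

(iv) Under Assumption 1, $0$ is regular for $(0,\infty)$ for $Z$. This is standard when $\sigma>0$. Otherwise, $Z$ dominates a process that has no positive jumps and is not nonincreasing, and regularity holds for such a process [3, Chapter VII].

Regularity and quasi-left-continuity make $T_b$ almost surely continuous at each fixed value of $f/b>0$. Also $T_b\to\infty$ as $f\downarrow0$. Since $Z$ is not compound Poisson, its potential measure has no atoms [3, Chapter I]. The function $U'(\cdot+)$ is right-continuous and has only countably many discontinuities. Dominated convergence now gives both assertions. ∎
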